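\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Span}{span}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\D{\mathcal{D}}
\def\fan{\Sigma}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}

\begin{document}

\title[Algebraic Stability in Intermediate Degrees]
{Algebraic Stability of Monomial Maps in Intermediate Degrees:
Smooth Models and a Parity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

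\begin{abstract}
Given a monomial map in dimension $n$ and a degree $2\le k\le n-2$, we ask for a
toric variety on which the action on $H^{2k}$ commutes with iteration. No gap
between the eigenvalues is assumed. If at most $\max(k,n-k)$ eigenvalues have the
$k$-th largest modulus, a parity condition is sufficient for an iterate to have
such a model. It is also necessary, unless these eigenvalues satisfy a
multiplicative relation of odd length. For $k\ne n/2$ the model is smooth and
projective, it depends only on $n$ and $k$, and in many cases no iterate is needed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the stabilization problem for monomial maps. An $n\times n$
integer matrix $A=(a_{i,j})$ with $\det A\ne0$ defines the map
\[
\textstyle f_A(z_1,\dots,z_n)=\bigl(\prod_j z_j^{a_{1,j}},\dots,\prod_j z_j^{a_{n,j}}\bigr)
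\]
of $(\C^*)^n$, and hence a rational self map of every $n$-dimensional toric
variety $X$. All our toric varieties are projective and simplicial. We say that
$f_A$ is {\em $k$-stable} on $X$ if $(f_A^m)^*=(f_A^*)^m$ on $H^{2k}(X;\Q)$ for
all $m\ge1$. The case $k=1$ is the usual algebraic stability.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A$, in order of decreasing
modulus. After the work of Favre~\cite{Fa} on surfaces,
Lin~\cite[Theorem 5.7]{L1} proved two results for $k=1$. If $|\mu_1|>|\mu_2|$,
then an iterate of $f_A$ is $1$-stable on a possibly singular toric variety; this
is also due to Jonsson and Wulcan~\cite{JW}. If the dominant eigenvalues are a
simple conjugate pair with argument outside $\pi\Q$, then no toric model is
$1$-stable.

Lin and Wulcan~\cite{LW} extended both results to every $k$. An iterate is
$k$-stable on a possibly singular toric variety if $|\mu_k|>|\mu_{k+1}|$, and the
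iterate is unnecessary if all eigenvalues are real, distinct and of one sign. No
toric model is $k$-stable if $\mu_k,\mu_{k+1}$ are the only two eigenvalues of
their modulus and $\mu_k/\mu_{k+1}$ is not a root of unity; see also~\cite{Ng}.
They asked whether this obstruction persists when more eigenvalues share that
modulus.

Thus the positive half of Lin's theorem has three restrictions: a gap in the
spectrum, an iterate, and singularities. We will show that all three can be
lifted in intermediate degrees, and that the gap should be replaced by a parity
condition.

We first refine the numbering of the eigenvalues. To a Jordan block of size $d$
with eigenvalue $\mu$, attach the $d$ pairs $(\mu,w)$ with $w=d-1,d-3,\dots,1-d$.
Number the resulting pairs $(\mu_i,w_i)$ so that $(|\mu_i|,w_i)$ is
lexicographically non-increasing. Fix $k$ with $1\le k\le n-1$.

\begin{defn}
An index $i$, or the eigenvalue $\mu_i$, is {\em critical} if
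$(|\mu_i|,w_i)=(|\mu_k|,w_k)$. We write $j$ for the number of critical indices
$i\le k$. The degree $k$ is {\em admissible} for $A$ if either
$|\mu_k|>|\mu_{k+1}|$, or $2\le k\le n-2$ and at most $\max(k,n-k)$ eigenvalues
have modulus $|\mu_k|$.
\end{defn}

Eigenvalues are always counted with multiplicity. For diagonalizable $A$, the
critical eigenvalues are just those of modulus $|\mu_k|$. If no circle about $0$
carries more than half of the eigenvalues, then every $k$ with $2\le k\le n-2$ is
admissible.

\begin{thm}\label{thm:main}
Let $A$ be an integer matrix with nonzero determinant.
\begin{enumerate}
\item Suppose that $k$ is admissible. If $j$ is even, or if some critical
eigenvalue has a real power, then an iterate of $f_A$ is $k$-stable on a toric
variety. The variety can be taken smooth if $2\le k\le n-2$ and $k\ne n/2$.
\item If no product of $j$ critical eigenvalues (with distinct indices) has a
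real power, then no iterate of $f_A$ is $k$-stable on any toric variety.
\end{enumerate}
\end{thm}

For $k=1$ this contains Lin's theorem for projective models. The two parts are
complementary unless the critical eigenvalues satisfy a special relation.

\begin{cor}\label{cor:iff}
Let $k$ be admissible, and assume one of the following:
\begin{itemize}
\item $k\le2$ or $k\ge n-2$;
\item there are at most five critical indices;
\item the distinct arguments in $(0,\pi)$ of the critical eigenvalues, together
with $\pi$, are linearly independent over $\Q$.
\end{itemize}
Then an iterate of $f_A$ is $k$-stable on some toric variety if and only if $j$
is even or some critical eigenvalue has a real power.
\end{cor}

The smooth model in Theorem~\ref{thm:main} does not depend on $A$, and it often
stabilizes $f_A$ itself.

\begin{thm}\label{thm:universal}
Let $2\le k\le n-2$ and $k\ne n/2$. There is a smooth projective toric variety
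$X_{n,k}$ with the following property. Suppose that $k$ is admissible for $A$. If
$|\mu_k|=|\mu_{k+1}|$, suppose also that the Jordan blocks of this modulus have
size one, and that the numbering can be chosen so that the list
$\mu_1,\dots,\mu_k$ is invariant under complex conjugation. Then there is
$g\in\GL_n(\Z)$ such that $f_g^{-1}\circ f_A\circ f_g$ is $k$-stable on
$X_{n,k}$.
\end{thm}

\begin{ex}
Let $R=\bigl(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\bigr)$ and
$A=R\oplus R\oplus I_2$. The eigenvalues are $\mu,\bar\mu,\mu,\bar\mu,1,1$ with
$\mu=3+4\sqrt{-1}$, and $\mu/\bar\mu$ is not a root of unity. No iterate of $f_A$
is $1$-stable or $3$-stable on a toric variety. However, $f_A$ is $2$-stable on a
smooth projective toric sixfold.
\end{ex}

Here is the idea of the proof. To a fan and two subspaces of dimensions $k$ and
$n-k$ we attach an integer tensor $\Theta$. If $\Theta=\id$, then a large family
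of monomial maps is $k$-stable (Section~\ref{sec:pullback}). In intermediate
degrees, $\Theta$ can be prescribed by subdividing the fan
(Section~\ref{sec:cone}). We can even reach $\Theta=\id$ when one subspace
contains the other, and this is the position into which a matrix is pushed by a
large conjugation (Section~\ref{sec:universal}). The theorems are deduced in
Section~\ref{sec:stability}.

The classification is not complete. In $\S$\ref{subsec:limits} we show that
admissibility cannot simply be dropped from part (1), and that the condition in
(1) is not always necessary. We also list there the cases that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pulling back cohomology classes}\label{sec:pullback}

We refer to~\cite{CLS} for toric varieties. Put $N=\Z^n$ and $l=n-k$. We identify
$\Lambda^nN$ with $\Z$, so that $\xi\wedge\zeta$ is a number for
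$\xi\in\Lambda^kN_\R$ and $\zeta\in\Lambda^lN_\R$. For a matrix $M$ we write
$M\xi$ for $(\Lambda^kM)\xi$, and we define a bilinear form by
\[
B_M(\xi,\zeta)=M\xi\wedge\zeta .
\]
A {\em generator} of a $d$-dimensional subspace $L$ is a nonzero element of
$\Lambda^dL$. For a cone $\sigma$ in a fan $\fan$, let $x_\sigma$ be the
cohomology class of the orbit closure $V(\sigma)$, and let $e_\sigma$ be a
primitive integral generator of $\Span\sigma$. The set of $d$-dimensional cones
is $\fan(d)$.

\subsection{The displacement formula}

We use the following result of Fulton and Sturmfels~\cite[Lemma 3.4]{FS}. Let
$L\subset N_\R$ be a rational subspace of dimension $d$, with primitive generator
$e_L$. Let $y$ lie outside all the proper subspaces of the form $L+\Span\sigma$,
$\sigma\in\fan$. Then the closure in $X(\fan)$ of the subtorus defined by $L$ has
class
\begin{equation}\label{eq:FS}
\sum_{\sigma\in\fan(n-d),\ y\in\sigma+L}|e_L\wedge e_\sigma|\,x_\sigma .
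\end{equation}
Apply this in $X(\fan)\times X(\fan)$ to the graph of a nonsingular integer
matrix $M$. For $\alpha\in H^{2k}$, $\beta\in H^{2l}$, and $v$ outside finitely
many proper subspaces of $N_\R$, we get
\begin{equation}\label{eq:pullback}
f_M^*\alpha\cdot\beta=
\sum_{\substack{\sigma\in\fan(k),\ \tau\in\fan(l)\\ v\in\tau-M\sigma}}
|Me_\sigma\wedge e_\tau|\,(\alpha\cdot x_\tau)(\beta\cdot x_\sigma).
\end{equation}

\begin{lem}\label{lem:reduce}
\textup{(i)} Let $A'=|\det A|\,A^{-1}$. Then $f_A$ is $k$-stable on $X(\fan)$ if
and only if $f_{A'}$ is $l$-stable on $X(\fan)$.

\textup{(ii)} Let $g\in\GL_n(\Q)$, and let $M$ be an integer matrix which is a
positive integer multiple of $g^{-1}Ag$. If $f_M$ is $k$-stable on $X(\fan)$,
then $f_A$ is $k$-stable on $X(g\fan)$.
\end{lem}

\begin{proof}
By \eqref{eq:pullback},
$f_{A'}^*\beta\cdot\alpha=|\det A|^{l-1}f_A^*\alpha\cdot\beta$, and likewise for
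all powers of $A$. This gives (i). The same formula gives $f_{dA}^*=d^kf_A^*$ for
integers $d>0$, so in (ii) we may assume that $M=g^{-1}Ag$ with $g$ integral.
Then $f_g:X(\fan)\to X(g\fan)$ is the quotient by a finite subgroup of the torus,
and it induces an isomorphism on rational cohomology. This isomorphism
intertwines $f_A^*$ and $f_M^*$, because $f_g\times f_g$ maps the graph of $f_M$
onto that of $f_A$ with degree $|\det g|=\deg f_g$.
\end{proof}

\subsection{The tensor of a pair of subspaces}

A subspace $U\subset N_\R$ is {\em irrational} if it meets every rational
subspace of complementary dimension only in $0$. A vector $y$ is {\em general}
for $U$ if $y\notin U+L$ for every rational subspace $L$ with
$\dim L<n-\dim U$. In this situation we put
\[
\D(U,y)=\{\tau\in\fan(n-\dim U)\mid y\in\tau+U\}.
\]

Let $U$ and $S$ be irrational subspaces of dimensions $k$ and $l$, with
generators $\omega$ and $\eta$. They need not be transversal. For
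$\sigma\in\fan(k)$ and $\tau\in\fan(l)$, fix the signs of $e_\sigma$ and $e_\tau$
by $e_\sigma\wedge\eta>0$ and $\omega\wedge e_\tau>0$. Choose $y$ general for $U$
and $y'$ general for $S$, and define
\begin{equation}\label{eq:Theta}
\Theta(\fan)=\sum_{\sigma\in\D(S,y'),\ \tau\in\D(U,y)}
(x_\sigma\cdot x_\tau)\;e_\tau\otimes e_\sigma .
\end{equation}
We let $\zeta\otimes\xi$ act on $\Lambda^lN_\R$ by
$\zeta'\mapsto(\xi\wedge\zeta')\zeta$, so that its trace is $\xi\wedge\zeta$. If
$\fan$ is smooth, then $\Theta(\fan)$ belongs to $\Lambda^lN\otimes\Lambda^kN$,
the ring of endomorphisms of $\Lambda^lN$.

\begin{lem}
The tensor $\Theta(\fan)$ does not depend on $y$ and $y'$.
\end{lem}

\begin{proof}
By \eqref{eq:FS}, for every rational subspace $L$ close enough to $U$ and
oriented like $U$, the sum $\sum_{\tau\in\D(U,y)}(e_L\wedge e_\tau)x_\tau$ is the
class of the corresponding subtorus. These $e_L$ span $\Lambda^kN_\R$. Hence
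$\sum_{\tau\in\D(U,y)}x_\tau\otimes e_\tau$ is independent of $y$. The same
argument applies to $S$.
\end{proof}

The intersection number of $n$ invariant prime divisors is zero unless their
rays generate a cone of $\fan$, which we call the {\em support}. In that case the
number depends only on the cones that contain the support. We refer to this fact
as {\em locality}. In particular, the support of a term of \eqref{eq:Theta} is
$\sigma+\tau$.

\begin{prop}\label{prop:cone}
Suppose that $\Theta(\fan)=\id$. There is an open cone $\Omega$ of bilinear
forms, containing
\[
B_0(\xi,\zeta)=(\xi\wedge\eta)(\omega\wedge\zeta),
\]
with the following property. If $M$ is a nonsingular integer matrix,
$\epsilon=\pm1$, and $\epsilon^mB_{M^m}\in\Omega$ for all $m\ge1$, then $f_M$ is
$k$-stable on $X(\fan)$.
\end{prop}

\begin{proof}
We claim that, for $\Omega$ small enough, $\epsilon B_M\in\Omega$ implies
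\begin{equation}\label{eq:linear}
f_M^*\alpha=\epsilon\sum_{\sigma\in\D(S,y'),\ \tau\in\D(U,y)}
(Me_\sigma\wedge e_\tau)(\alpha\cdot x_\tau)\,x_\sigma .
\end{equation}
Let the ray of $\epsilon B_M$ tend to that of $B_0$. Up to scale, $\Lambda^kM$
then tends to the rank one map $\xi\mapsto(\xi\wedge\eta)\omega$. So the singular
values $s_1\ge\dots\ge s_n$ of $M$ satisfy $s_{k+1}/s_k\to0$. Put
$r=\sqrt{s_ks_{k+1}}$. By the singular value decomposition, the graph $\Gamma$ of
$M/r$ tends to $S\times U$.

Take $v=ry-My'$. The condition $v\in\tau-M\sigma$ means that
$(y',y)\in\sigma\times\tau+\Gamma$. Modulo $S\times U$, the ray generators of
$\sigma\times\tau$ form a basis in which no coordinate of $(y',y)$ is zero.
Therefore the condition is eventually equivalent to $\sigma\in\D(S,y')$ and
$\tau\in\D(U,y)$, and it remains so after a small perturbation of $v$. Also,
$\epsilon Me_\sigma\wedge e_\tau$ is eventually positive, since
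$B_0(e_\sigma,e_\tau)>0$. Thus \eqref{eq:pullback} gives the claim.

Put $C(\alpha)=\sum_\tau(\alpha\cdot x_\tau)e_\tau$ and
$D(\zeta)=\sum_\sigma(e_\sigma\wedge\zeta)x_\sigma$, with the same ranges of
summation. Define $M^\dagger$ by $M\xi\wedge\zeta=\xi\wedge M^\dagger\zeta$. Then
\eqref{eq:linear}, applied to $M^m$, reads
$(f_M^m)^*=D\circ(\epsilon M^\dagger)^m\circ C$. Since
$C\circ D=\Theta(\fan)=\id$, the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subdividing a cone}\label{sec:cone}

Let $t$ be a cone of a smooth projective fan $\fan$. A {\em good subdivision} of
$t$ is a smooth fan $\T$ with support $t$ which contains all proper faces of $t$
and has a strictly convex support function. Let $\fan_\T$ be the fan obtained by
replacing each cone $t+\delta$ of $\fan$, where $\delta\cap t=\{0\}$, with the
cones $t'+\delta$, $t'\in\T$. It is smooth. It is also projective: normalize the
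support function of $\T$ to vanish on $\partial t$, extend it by zero on the
other rays, and add a small multiple of it to a strictly convex support function
of $\fan$.

The goal of this section is the following result.

\begin{thm}\label{thm:local}
Let $U,S$ be irrational subspaces of dimensions $k,l\ge2$, with $U+S\ne N_\R$.
Let $\fan$ be a smooth projective fan. Suppose that the interior of
$t\in\fan(n)$ meets both $U$ and $S$, and that $t\cap U\cap S=\{0\}$. Then every
element of $\Lambda^lN\otimes\Lambda^kN$ equals $\Theta(\fan_\T)$ for some good
subdivision $\T$ of $t$.
\end{thm}

\subsection{Two lemmas on lattices}

A {\em frame} is a list of $n-1$ vectors which is part of a basis of $N$. We
write a frame as $(c,a_1,\dots,a_{k-1},b_1,\dots,b_{l-1})$, and we define its
{\em tensor} to be
\[
(c\wedge b_1\wedge\dots\wedge b_{l-1})\otimes(c\wedge a_1\wedge\dots\wedge a_{k-1}).
\]
It belongs to the group $G\subset\Lambda^lN\otimes\Lambda^kN$ of tensors of trace
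zero.

\begin{lem}\label{lem:generate}
The tensors of frames generate $G$.
\end{lem}

\begin{proof}
The subgroup $G'$ that they generate is invariant under $\GL_n(\Z)$. Consider the
coordinate tensors $e_I\otimes e_J$, with $|I|=l$ and $|J|=k$. If $|I\cap J|=1$,
then $e_I\otimes e_J\in G'$. Whenever $I\cap J\ne\emptyset$, pick $a\in I\cap J$
and $b\notin I\cup J$, and let $I',J'$ be obtained from $I,J$ by replacing $a$
with $b$.

The transvection $e_b\mapsto e_b+e_a$ changes $e_{I'}\otimes e_J$ by
$\pm e_I\otimes e_J$. By induction on $|I\cap J|$, we get $e_I\otimes e_J\in G'$
whenever $I\cap J\neq\emptyset$. These are the off-diagonal matrix units. If
$I\cap J=\{a\}$, then applying $e_a\mapsto e_a+e_b$ to $e_I\otimes e_J$ shows
that $G'$ contains an element $\pm e_{I'}\otimes e_J\pm e_I\otimes e_{J'}$. It
has trace zero, so it is the difference of the diagonal units indexed by $I$ and
$I'$. Any two $l$-element sets are connected by such exchanges, hence $G'=G$.
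\end{proof}

\begin{lem}\label{lem:approx}
Let $(g_1,\dots,g_{n-1})$ be a frame, $\ell$ a prime, and $C_1,\dots,C_{n-1}$
nonempty open cones. There is a frame $(v_1,\dots,v_{n-1})$ with $v_i\in C_i$ and
$v_i\equiv g_i\pmod\ell$.
\end{lem}

\begin{proof}
Suppose that $v_1,\dots,v_{i-1}$ are chosen and are part of a basis. The quotient
of $N$ by their span has rank at least two, and $g_i$ is nonzero in it modulo
$\ell$. Choose coordinates $z_1,\dots,z_n$ on $N$ such that $z_1$ and $z_2$
vanish on $v_1,\dots,v_{i-1}$, the number $z_1(g_i)$ is prime to $\ell$, and
$z_1$ is positive somewhere on $C_i$. By Dirichlet's theorem there are
arbitrarily large primes $P\equiv z_1(g_i)\pmod\ell$. The slice
$C_i\cap\{z_1=P\}$ contains a ball of radius proportional to $P$. So, for large
$P$, it contains a lattice point $v_i\equiv g_i\pmod\ell$ with $P\nmid z_2(v_i)$.
This point is primitive in the quotient.
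\end{proof}

\subsection{Blocks}

We keep the hypotheses of Theorem~\ref{thm:local}. Fix $u_0\in U$ and $s_0\in S$
in $\Int t$. For $y=-(u_0+s_0)$, the conditions
\[
x\in t,\qquad \alpha,\beta\ge0,\qquad x-\alpha y\in U,\qquad x-\beta y\in S
\]
force $x=0$ and $\alpha=\beta=0$, since they put $x+\alpha s_0+\beta u_0$ in
$t\cap U\cap S$. By compactness, the same is true for all nearby $y$. We fix such
a $y$ which is general for $U$ and for $S$, with $y\notin U+S$, and we take
$y'=y$ in \eqref{eq:Theta}. The half-spaces $H_U=U+\R_{\ge0}y$ and
$H_S=S+\R_{\ge0}y$ then satisfy
\begin{equation}\label{eq:disjoint}
t\cap H_U\cap H_S=\{0\}.
\end{equation}
Call a cone {\em mixed} if it meets both $H_U\setminus\{0\}$ and
$H_S\setminus\{0\}$. The support of every term of \eqref{eq:Theta} is mixed. Our
plan is to confine the mixed cones to small pieces whose terms we can compute.

\begin{defn}
A {\em block} is a smooth fan $K$, with cones $\sigma\in K(k)$ and $\tau\in K(l)$,
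of one of two types.
\begin{itemize}
\item[(I)] $K$ has one maximal cone $\sigma+\tau$, of dimension $n$.
\item[(II)] There is a frame $(c,a_1,\dots,b_{l-1})$ such that $\sigma$ is
generated by $c$ and the $a_i$, and $\tau$ by $c$ and the $b_i$. The fan $K$ has
two maximal cones $\sigma+\tau+\R_{\ge0}p$ and $\sigma+\tau+\R_{\ge0}q$, on
opposite sides of $\sigma+\tau$.
\end{itemize}
In both cases we require the following.
\begin{itemize}
\item[$(\star)$] Modulo $U$, the ray generators of $\tau$ form a basis in which
$y$ has positive coordinates and the other ray generators of $K$ have negative
coordinates. The same holds for $\sigma$ modulo $S$.
\end{itemize}
\end{defn}

Suppose that a cone of $K$ omits a ray of $\tau$. The corresponding coordinate
modulo $U$ is $\le0$ on this cone and $\ge0$ on $H_U$. A common point must
therefore lie in $\tau\cap U=\{0\}$. The same holds for $\sigma$ and $H_S$. So
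the mixed cones of $K$ are those containing $\sigma+\tau$. Moreover, in a fan
containing $K$, the only term of \eqref{eq:Theta} with support in $K$ is
\[
\theta(K)=(x_\sigma\cdot x_\tau)\,e_\tau\otimes e_\sigma .
\]

For type I we have $x_\sigma\cdot x_\tau=1$, and $\theta(K)$ has trace $\pm1$.
For type II, write $p+q$ as a combination of the frame, and let $\gamma$ be the
coefficient of $c$. Then $x_\sigma\cdot x_\tau$ is the degree of the divisor of
$c$ on the curve $V(\sigma+\tau)$, which is $-\gamma$. Thus $\theta(K)$ is
$\gamma$ times the tensor of the frame, up to a sign depending only on the frame.

We need one more observation. Let $u\in U$ and $s\in S$ lie in $\Int t$. Then
$s\notin U$ and $u\notin S$. Since $k,l\ge2$, neither $U$ nor $S$ is contained in
$\Span(u,s)$. So there is a linear form $\lambda$ with
\begin{equation}\label{eq:lambda}
\lambda(u)=\lambda(s)=0,\qquad \lambda|_U\ne0,\qquad \lambda|_S\ne0 .
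\end{equation}

\begin{lem}\label{lem:blocks}
Let $C\subset\Int t$ be an open convex cone meeting $U$ and $S$.
\begin{enumerate}
\item There are blocks of type I in $C\cup\{0\}$ with either value of the trace.
\item Let $G'$ be a proper subgroup of $G$. There is a frame whose tensor is not
in $G'$ and which, for every $\gamma\in\Z$, is the frame of a block of type II in
$C\cup\{0\}$ with coefficient $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Pick $u\in C\cap U$ and $s\in C\cap S$. As $y\notin U+S$, the vectors $y,s$ are
independent modulo $U$, and $y,u$ are independent modulo $S$. Notice that
$(\star)$ is an open condition on the directions of the vectors involved.

(1) Take $\lambda$ as in \eqref{eq:lambda}. Its kernel maps onto $N_\R/U$ and onto
$N_\R/S$. Choose $b'_1,\dots,b'_l\in\ker\lambda$ forming a basis modulo $U$ in
which $y$ and $-s$ have positive coordinates. Choose
$a'_1,\dots,a'_k\in\ker\lambda$ forming a basis modulo $S$ in which $y$ and $-u$
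have positive coordinates. For small $\eps>0$, the vectors $b_i=u+\eps b_i'$
(for $\tau$) and $a_i=s+\eps a_i'$ (for $\sigma$) lie in $C\cap\ker\lambda$ and
satisfy $(\star)$.

After a perturbation inside $\ker\lambda$, the $n-1$ vectors other than $a_k$ are
independent. By Lemma~\ref{lem:approx} we can replace them by a frame with nearly
the same directions. The span of the frame contains a lattice vector $z$ with
nearly the direction of $a_k$. Let $p_0$ complete the frame to a basis of $N$.
Replacing $a_k$ by $Rz\pm p_0$, for a large integer $R$, gives two blocks of type
I. The two bases have opposite orientations in $N_\R$, while the two cones
$\sigma$ have the same orientation modulo $S$. So the traces are opposite.

(2) Fix $\delta>0$ so small that $c=u+s+\delta y$ lies in $C$. Then $c,y$ are
independent modulo $U$ and modulo $S$. So we can choose $b'_1,\dots,b'_{l-1}$
completing $c$ to a basis modulo $U$, and $a'_1,\dots,a'_{k-1}$ completing $c$ to
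a basis modulo $S$, with
\[
\textstyle\sum b_i'=\sum a_i'=\delta y-2c .
\]
Modulo $U$ we have $\delta y\equiv2c+\sum b'_i$ and $s\equiv-c-\sum b_i'$. Modulo
$S$ we have $\delta y\equiv2c+\sum a'_i$ and $u\equiv-c-\sum a_i'$. Put
\[
\textstyle b_i=u+\eps b_i',\qquad a_i=s+\eps a_i',\qquad z=\sum a_i+\sum b_i .
\]
As $\eps\to0$, the vector $z$ tends to $(k-1)s+(l-1)u$. Hence, for small
$\eps>0$, all these vectors lie in $C$, and $(\star)$ holds with $z$ in place of
$p$ and $q$.

The group $G'$ is contained in a maximal subgroup $G''$ of $G$, and
$G''\supset\ell G$ for a prime $\ell$. By Lemma~\ref{lem:generate}, the tensor of
some frame is not in $G''$. By Lemma~\ref{lem:approx}, we can replace
$(c,a_1,\dots,b_{l-1})$ by a frame with nearly the same directions which is
congruent to that frame modulo $\ell$. Its tensor is not in $G''$. Replace $z$ by
an integer combination of the new $a_i$ and $b_i$ with nearly the same direction.
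Let $p_0$ complete the frame to a basis. Given $\gamma$, put
\[
p=Rz+p_0+\gamma c,\qquad q=Rz-p_0 .
\]
For a large integer $R$ this defines a block in $C\cup\{0\}$. The coefficient of
$c$ in $p+q=2Rz+\gamma c$ is $\gamma$.
\end{proof}

\subsection{Inserting blocks}

The second step in the next proof is the usual construction of a regular
neighborhood in piecewise linear topology.

\begin{lem}\label{lem:insert}
Let $t'\subset t$ be a smooth $n$-dimensional cone, and let $\lambda,\lambda_0$
be linear forms with $\lambda_0>0$ on $t'\setminus\{0\}$. Let $K_1,\dots,K_r$ be
blocks in $\Int t'\cup\{0\}$ on which $\lambda/\lambda_0$ takes values in
disjoint open intervals. Then some good subdivision of $t'$ contains all the
$K_\nu$. If no proper face of $t'$ is mixed, we can also arrange that every mixed
cone belongs to one of the $K_\nu$.
\end{lem}

\begin{proof}
{\em Step 1.} Choose numbers $\alpha_1,\dots,\alpha_{r-1}$ separating the
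intervals, and put $h=\sum|\lambda-\alpha_i\lambda_0|$. On $K_\nu$, the function
$h$ equals a linear form which is strictly smaller than $h$ on the rays of the
other blocks. Lift the ray generators of the blocks to the heights given by $h$,
raising $p$ slightly in each block of type II. Lift the ray generators of $t'$
very high. Each maximal cone of a block is then a facet of the lower convex hull,
and all other lifted generators lie strictly above its span. After a generic
perturbation of the heights, the lower hull gives a simplicial subdivision of
$t'$ with a strictly convex support function. It contains the fan $K$ formed by
the blocks and the proper faces of $t'$.

From now on we use only star subdivisions at cones outside $K$. They preserve $K$
and the existence of a strictly convex support function.

{\em Step 2.} This step is needed only for the last assertion. Subdivide all
cones outside $K$, in order of decreasing dimension. Every cone now has the form
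$\kappa+\delta$, where $\kappa\in K$ and no ray of $\delta$ is in $K$. If
$\delta\ne\{0\}$, then $\kappa$ is not mixed, because every cone containing a
mixed cone of $K$ belongs to a block.

Let $\psi$ be linear on each cone, with a small rational value $\eps>0$ at the
ray generators of $K$ and value $-1$ at the others. Subdivide each
two-dimensional cone on which $\psi$ changes sign, at the ray where $\psi=0$.
Afterwards $\psi$ changes sign on no cone. A cone outside $K$ on which $\psi\ge0$
lies in $(\kappa+\delta)\cap\{\psi\ge0\}$ for some $\delta\ne\{0\}$. This set
shrinks to $\kappa$ as $\eps\to0$, so it is not mixed when $\eps$ is small.

The cones on which $\psi\le0$ form a subfan with no ray in $K$. Subdivide this
subfan barycentrically, by star subdivisions of the whole fan, until its cones
are very small. By \eqref{eq:disjoint} they are then not mixed. A subcone of a
cone which is not mixed is not mixed, so all mixed cones now belong to the
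blocks.

{\em Step 3.} The fan can be made smooth by star subdivisions which keep all its
smooth cones~\cite[Theorem 11.1.9]{CLS}. This preserves $K$ and creates no mixed
cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lem:blocks} and~\ref{lem:insert}, some good subdivision $\T_0$ of
$t$ contains a block of type I. Let $t_0$ be its maximal cone. No proper face of
$t_0$ is mixed. By $(\star)$, the interior of $t_0$ contains points $u\in U$ and
$s\in S$. Let $\Theta_0$ be the sum of the terms of $\Theta(\fan_{\T_0})$ whose
support is not contained in $t_0$.

Take $\lambda$ as in \eqref{eq:lambda}, and $\lambda_0$ positive on
$t\setminus\{0\}$. The function $\lambda/\lambda_0$ takes every value near $0$ on
$U\cap\Int t_0$ and on $S\cap\Int t_0$. The preimages in $\Int t_0$ of small
disjoint open intervals therefore give infinitely many open convex cones
$C_1,C_2,\dots$, each meeting $U$ and $S$. Suppose we choose blocks $K_\nu$ in
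finitely many of the $C_\nu$, and subdivide $t_0$ as in Lemma~\ref{lem:insert}.
By locality, the resulting good subdivision $\T$ of $t$ satisfies
\[
\Theta(\fan_\T)=\Theta_0+\sum_\nu\theta(K_\nu).
\]

It remains to see that the sum can be any integer tensor. Using
Lemma~\ref{lem:blocks}(2), choose frames in $C_1,C_2,\dots$, each with tensor
outside the subgroup generated by the previous ones. Since $G$ is finitely
generated, finitely many of these tensors generate $G$. Put blocks of type I in
further cones $C_\nu$ to obtain the required trace. What is left lies in $G$, and
we obtain it by choosing the coefficients $\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A universal toric variety}\label{sec:universal}

In this section we assume $2\le k<l$, and we consider irrational subspaces with
$U\subset S$. No cone satisfies the hypothesis of Theorem~\ref{thm:local} for such
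a pair. We will apply that theorem inside an invariant divisor instead.

\subsection{Subdividing a wall}

Let $\fan$ be a smooth projective fan, and let $t\in\fan(n-1)$. Let
$t_+=t+\R_{\ge0}c$ and $t_-$ be the maximal cones containing $t$, where $c$ is a
ray generator. Put $W=\Span t$ and $N'=N\cap W$.

\begin{lem}\label{lem:wall}
Suppose that $U$ meets $\Int t_+$, that $S$ meets the relative interior of $t$,
and that the cone $t-\R_{\ge0}c$ contains $t_-$ and meets $U$ only in $0$. Then
every element of $(\Lambda^{l-1}N'\wedge c)\otimes\Lambda^kN'$ equals
$\Theta(\fan_\T)-\Theta(\fan)$ for some good subdivision $\T$ of $t$.
\end{lem}

\begin{proof}
Identify $N/\Z c$ with $N'$, and let $\fan'$ be the fan of the divisor of $c$. It
is smooth and projective, and $t$ is one of its maximal cones. Put
\[
U'=(U+\R c)\cap W,\qquad S'=S\cap W .
\]
These are irrational subspaces of $W$, of dimensions $k$ and $l-1\ge2$. Both meet
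the relative interior of $t$. Since $U\subset S$ and $c\notin S$, we have
$U'\cap S'=U\cap W$. This subspace meets $t$ only in $0$. It has dimension
$k-1>0$, so $U'+S'\ne W$. Thus Theorem~\ref{thm:local} applies to the tensor
$\Theta'$ of the pair $(U',S')$.

Orient $W$ by $\xi\mapsto\xi\wedge c$. Take the projection of $\omega$ as the
generator of $U'$, and the generator $\eta'$ of $S'$ for which
$\eta=\eta'\wedge s$ with $s\in S\cap(c+W)$. It suffices to prove that
\begin{equation}\label{eq:wall}
\Theta(\fan_\T)-\Theta(\fan)=\iota\bigl(\Theta'(\fan'_\T)-\Theta'(\fan')\bigr),
\qquad \iota(\zeta\otimes\xi)=(\zeta\wedge c)\otimes\xi .
\end{equation}

Compute the left side with $y'\in W$, and with $y$ very close to $c$. Compute the
right side with $y'$ and the projection $\bar y$ of $y$ to $W$. Call a cone of
$\fan$ or $\fan_\T$ {\em inner} if it lies in $t_+$ or in $t_-$. By locality, only
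terms with inner support contribute to the left side, and only terms with support
in $t$ contribute to the right side.

By hypothesis, $c$ is not in the closed cone $t-\R_{\ge0}c+U$, hence neither is
$y$. So every inner $\tau\in\D(U,y)$ has the form $\tau'+\R_{\ge0}c$ with
$\tau'\subset t$. Since $y$ is close to $c$, such a cone is in $\D(U,y)$ exactly
when $\tau'\in\D(U',\bar y)$. There are now two kinds of terms with inner
support.

If $c\notin\sigma$, then $\sigma\subset t$, and $\sigma\in\D(S,y')$ exactly when
$\sigma\in\D(S',y')$. The number $x_\sigma\cdot x_\tau$ is the intersection number
$x_\sigma\cdot x_{\tau'}$ on the divisor of $c$, and $e_\tau=e_{\tau'}\wedge c$.
These terms give the right side of \eqref{eq:wall}.

If $c\in\sigma$, then the product $x_\sigma x_\tau$ contains the divisor of $c$
twice. The linear form which vanishes on $W$ expresses one of these two factors
through the divisors of rays outside $t_+$, by the same relation for $\fan$ and
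for $\fan_\T$. None of the resulting products has inner support. Such a product
vanishes unless $\sigma$ and $\tau$ are faces of a cone which is not inner. In
that case $\sigma$ and $\tau$ belong to both fans, and the product has the same
value in both by locality. So these terms cancel.
\end{proof}

\subsection{Nested subspaces}

\begin{prop}\label{prop:nested}
There are irrational subspaces $U\subset S$ of dimensions $k$ and $l$, and a
smooth projective fan $\fan$, such that $\Theta(\fan)=\id$.
\end{prop}

\begin{proof}
Let $J=\{1,\dots,k+1\}$ and $\mathbf 1=\sum_{i\in J}e_i$. Choose $U$ lying in no
coordinate hyperplane and projecting isomorphically onto the hyperplane
$\sum z_i=0$ of $\R^J$. Choose $S\supset U+\R\mathbf 1$, which is possible since
$l>k$. For each $i\in J$, pick $u_i\in U$ with no zero coordinate, whose $i$-th
coordinate is negative and whose other coordinates in $J$ are positive.

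Let $\fan_0$ be the fan of $(\P^1)^n$, whose maximal cones are the orthants. Let
$t_i$ be the facet $\{z_i=0\}$ of the orthant containing $u_i$, and put
$c_i=-e_i$. All coordinates in $J$ are non-negative on $t_i-\R_{\ge0}c_i$, so this
cone meets $U$ only in $0$. Adding a suitable positive multiple of $\mathbf 1$ to
$u_i$ gives a point of $S$ in the relative interior of $t_i$, and $S$ is
transversal to $t_i$. These conditions are open. So we can move the flag
$U\subset S$ slightly, making both subspaces irrational, and then
Lemma~\ref{lem:wall} applies to each $(t_i,c_i)$.

On $(\P^1)^n$ we have $x_\sigma\cdot x_\tau=0$ unless $\sigma$ and $\tau$ span
complementary coordinate subspaces. Hence $\id-\Theta(\fan_0)$ is an integer
combination of the tensors $e_{I^c}\otimes e_I$ with $|I|=k$. Each such $I$ omits
some $i\in J$, and then $e_{I^c}\otimes e_I$ lies in the group that
Lemma~\ref{lem:wall} attaches to $t_i$. So we can write
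$\id-\Theta(\fan_0)=\sum_{i\in J}Y_i$, with $Y_i$ in the group attached to $t_i$.

Now subdivide $t_1,\dots,t_{k+1}$ in turn, adding $Y_i$ at the $i$-th step. For
$i'\ne i$, the orthant of $u_i$ does not contain $t_{i'}$. So it is still a cone
of the fan at the $i$-th step, and the lemma still applies. The final fan has
$\Theta=\id$.
\end{proof}

We fix such a fan $\fan$, and we put $X_{n,k}=X_{n,l}=X(\fan)$.

\subsection{A criterion for stability}

The following criterion makes no reference to eigenvalues.

\begin{thm}\label{thm:criterion}
Let $2\le k<l$. Suppose that there are real subspaces $F\subset F'$ of dimensions
$k$ and $l$, with generators $\varphi$ and $\varphi'$, and constants $\kappa>0$
and $\epsilon=\pm1$, such that
\begin{equation}\label{eq:minor}
\epsilon^m\,(A^m\varphi\wedge\varphi')\ \ge\ \kappa\,\|\Lambda^kA^m\|
\qquad\text{for all }m\ge1 .
\end{equation}
Then $f_{g^{-1}Ag}$ is $k$-stable on $X_{n,k}$ for some $g\in\GL_n(\Z)$.
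\end{thm}

\begin{proof}
We claim that there are $g\in\GL_n(\Z)$ and real numbers $\alpha,\beta$, with
$\alpha\beta\det g>0$, such that $\alpha^{-1}\Lambda^kg$ and
$\beta^{-1}\Lambda^lg$ are as close as we like to the maps
\[
\xi\longmapsto(\xi\wedge\eta)\varphi,\qquad\qquad
\zeta\longmapsto(\omega\wedge\zeta)\varphi' .
\]

Let $E_p=\Span(e_1,\dots,e_p)$. Define $Z$ by $Ze_1=0$ and $Ze_{i+1}=e_i$. The
matrix $\exp(RZ)$ is integral when $n!$ divides $R$. Its minor with rows $I$ and
columns $I'$ is a constant times $R^{\sum I'-\sum I}$. Among the $p\times p$
minors, the exponent is largest exactly at the upper right corner, where the
constant is $\prod_{i=0}^{p-1}i!/(n-p+i)!\ne0$. So, up to scale,
$\Lambda^p\exp(RZ)$ tends to the map
$\xi\mapsto(\xi\wedge e_1\wedge\dots\wedge e_{n-p})\,e_1\wedge\dots\wedge e_p$ as
$R\to\infty$.

Rational flags are dense, and $\GL_n(\Z)$ acts transitively on those of given
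dimensions. Choose $g_1\in\GL_n(\Z)$ taking $E_k\subset E_l$ close to
$F\subset F'$. Choose $g_2\in\GL_n(\Z)$ taking a flag close to $U\subset S$ to
$E_k\subset E_l$. For large $R$, the matrix $g=g_1\exp(RZ)g_2$ gives the required
approximations. Replacing $g_1$ by $g_1\cdot\mathrm{diag}(-1,1,\dots,1)$ changes
the signs of $\alpha$, $\beta$ and $\det g$, so we can make their product
positive. This proves the claim.

Now
\[
B_{g^{-1}A^mg}(\xi,\zeta)=(\det g)\,(A^mg\xi\wedge g\zeta).
\]
Up to a positive factor, this form is $(A^m\varphi\wedge\varphi')B_0$ plus an
error of norm at most $\delta\|\Lambda^kA^m\|$. Here $\delta$ is independent of
$m$ and as small as we like. By \eqref{eq:minor}, we get
$\epsilon^mB_{g^{-1}A^mg}\in\Omega$ for all $m\ge1$, and
Proposition~\ref{prop:cone} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic stability and eigenvalues}\label{sec:stability}

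Put $\rho=\sqrt{|\mu_k\mu_{k+1}|}$. Write $N_\R=E^+\oplus E^0\oplus E^-$, where
the summands are invariant and carry the eigenvalues of modulus $>\rho$, $=\rho$
and $<\rho$. Let $a$, $c$, $b$ be their dimensions, and put $r=k-a$. If
$|\mu_k|>|\mu_{k+1}|$, then $c=r=0$. Otherwise $0<r<c$. If $k\le l$ and $k$ is
admissible, then $c\le l$, which is the same as
\begin{equation}\label{eq:room}
r\le b .
\end{equation}

\subsection{Stabilization without iteration}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The hypotheses are preserved when $(A,k)$ is replaced by $(A',l)$. So we may
assume $k<l$, by Lemma~\ref{lem:reduce}. There is a real invariant splitting
$E^0=W_1\oplus W_2$ with $\dim W_1=r$. Choose an inner product which makes
$E^+,W_1,W_2,E^-$ orthogonal and $A/\rho$ an isometry of $E^0$, and for which
$\rho A^{-1}|_{E^+}$ and $\rho^{-1}A|_{E^-}$ have norm at most some
$\vartheta<1$. Let $A_1$ and $A_2$ be the restrictions of $A$ to
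$V_1=E^+\oplus W_1$ and $V_2=W_2\oplus E^-$. Then
$\|\Lambda^kA^m\|=|\det A_1|^m$.

By \eqref{eq:room} and $k<l$, there is an isometric embedding $L:V_1\to V_2$ with
$L(W_1)\subset E^-$. Let $F$ be the graph of $L$, and let $F'$ be the graph of
its adjoint $L^*:V_2\to V_1$. We have $F\subset F'$ because $L^*L=\id$. For
suitable generators,
\[
A^m\varphi\wedge\varphi'=\det(A_1^m-L^*A_2^mL)=(\det A_1)^m\det(\id-Q_m),
\]
where $Q_m=A_1^{-m}L^*A_2^mL$.

Let $m\ge1$, let $x\in V_1$ be a unit vector, and put $v=\rho^{-m}A_2^mLx$. Then
$|v|\le1$, and the $E^-$-component of $v$ has norm at most $\vartheta$. As
$L(W_1)\subset E^-$, the $W_1$-component of $L^*v$ has norm at most $\vartheta$
too. Therefore
\[
|Q_mx|^2=|\rho^mA_1^{-m}L^*v|^2\le\vartheta^2+\vartheta^2(1-\vartheta^2)<1 .
\]
So $\det(\id-Q_m)$ is bounded below by a positive constant. This proves
\eqref{eq:minor}, with $\epsilon$ the sign of $\det A_1$, and
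Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Growth of the minors}

Let $A=A_sA_u$ be the multiplicative Jordan decomposition. By the real Jordan
form, there is a representation $\pi$ of $\SL_2(\R)$ on $N_\R$ which commutes with
$A_s$ and sends $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ to
$A_u$. Put
\[
\Delta_m=A_s^m\,\pi\begin{pmatrix}m&0\\0&1/m\end{pmatrix},\qquad
w=\pi\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
d_m=\prod_{i\le k}|\mu_i|^mm^{w_i}.
\]
The maps $\Delta_m$ are simultaneously diagonalizable over $\C$, with eigenvalues
$\mu_i^mm^{w_i}$. The identity
\[
\begin{pmatrix}1&m\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\1/m&1\end{pmatrix}
\begin{pmatrix}0&m\\-1/m&0\end{pmatrix}
\begin{pmatrix}1&0\\1/m&1\end{pmatrix}
\]
gives $A^m=(\id+o(1))\,\Delta_mw\,(\id+o(1))$. Hence $\|\Lambda^kA^m\|/d_m$ stays
between two positive constants, and
\begin{equation}\label{eq:asymp}
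\Lambda^kA^m=\Lambda^k(\Delta_mw)+o(d_m).
\end{equation}

Fix generators of $E^+$ and $E^-$. For $\xi\in\Lambda^kN_\R$, let
$\xi^0\in\Lambda^rE^0$ be its component in $\Lambda^aE^+\otimes\Lambda^rE^0$. For
$\zeta\in\Lambda^lN_\R$, let $\zeta^0\in\Lambda^{c-r}E^0$ be its component in
$\Lambda^{c-r}E^0\otimes\Lambda^bE^-$. The map $\Lambda^kA$ has smaller spectral
radius on all other summands of $\Lambda^kN_\R$. So every limit point $B$ of the
bounded sequence $B_{A^m}/d_m$ depends only on $\xi^0$ and $\zeta^0$. We write its
values as $B(\xi^0,\zeta^0)$.

The parity condition in Theorem~\ref{thm:main}(1) is equivalent to the following.
\begin{itemize}
\item[(R)] For some $q\ge1$, and some allowed numbering, the list
$(\mu_i^q,w_i)_{i\le k}$ is invariant under complex conjugation.
\end{itemize}
Indeed, the pairs which precede the critical ones form an invariant list. One can
select $j$ critical eigenvalues of $A^q$ in an invariant way, unless $j$ is odd
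and none of them is real.

\begin{lem}\label{lem:limit}
Assume \textup{(R)}. There are $q\ge1$ and subspaces $\Phi,\Phi'\subset E^0$ of
dimensions $r$ and $c-r$, with generators $\varphi_0$ and $\varphi_0'$, such that
$B(\varphi_0,\varphi_0')=1$ for every limit point $B$ of $B_{A^m}/d_m$ along the
multiples of $q$.
\end{lem}

\begin{proof}
Take $q$ as in (R), and double it. There is a real splitting $E^0=W_1\oplus W_2$,
with $\dim W_1=r$, which is invariant under $\Delta_m$ whenever $q\mid m$, and
such that $\Delta_m$ has determinant $d_m$ on $E^+\oplus W_1$. The map $w$
preserves $E^+$ and $E^0$. By \eqref{eq:asymp}, we can take $\Phi=w^{-1}W_1$ and
$\Phi'=W_2$.
\end{proof}

\subsection{Stabilization of an iterate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $|\mu_k|>|\mu_{k+1}|$, then the existence of a model is
\cite[Theorem B]{LW}, and smoothness follows from Theorem~\ref{thm:universal}. So
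assume $|\mu_k|=|\mu_{k+1}|$. Admissibility and (R) are preserved when $(A,k)$ is
replaced by $(A',l)$, so we may assume $2\le k\le l$. Take $q,\Phi,\Phi'$ from
Lemma~\ref{lem:limit}. Below, $m$ runs over the multiples of $q$.

{\em The case $k<l$.} By \eqref{eq:room}, there is an injective map
$L:\Phi\to E^-$. Let $\Psi$ be a complement of $L(\Phi)$ in $E^-$. The space
$\Phi'\oplus\Psi$ has dimension $l-r>a$. So we can extend $L$ to $E^+\oplus\Phi$
by an injective map $E^+\to\Phi'\oplus\Psi$. Let $\Psi'$ be a complement of
$L(E^+)$ in $\Phi'\oplus\Psi$, and put
\[
F=\{x+Lx\mid x\in E^+\oplus\Phi\},\qquad F'=F\oplus\Psi' .
\]

The space $F$ projects onto $E^+$. The kernel of this projection is the graph of
$L|_\Phi$, whose projection to $E^0$ is $\Phi$. Hence $F$ has a generator
$\varphi$ with $\varphi^0=\varphi_0$. Modulo $E^+$, the space $F'$ is the direct
sum of $\Phi'$, $\Psi$ and the graph of $L|_\Phi$. This sum has dimension $l$,
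projects onto $E^-$, and meets $E^0$ in $\Phi'$. Hence $\dim F'=l$, and $F'$ has a
generator $\varphi'$ with $(\varphi')^0=\varphi_0'$.

It follows that $(A^m\varphi\wedge\varphi')/d_m\to1$. So a power of $A$ satisfies
\eqref{eq:minor}. By Theorem~\ref{thm:criterion}, the corresponding iterate is
$k$-stable on a toric variety isomorphic to $X_{n,k}$.

{\em The case $k=l$.} Here $0<r<c\le k$. We first construct a fan. Take two
$k$-dimensional subspaces $U,S$ with $\dim(U\cap S)=r$, and vectors
$u\in U\setminus S$ and $s\in S\setminus U$. The cone spanned by $u,s$ meets
$U\cap S$ only in $0$. The same is true for a thin simplicial cone containing
$u,s$ in its interior. After a real linear change of coordinates, this cone is
the positive orthant. After a small perturbation which keeps $\dim(U\cap S)=r$,
both subspaces are irrational. Theorem~\ref{thm:local}, applied to the fan of
$(\P^1)^n$, gives a fan $\fan$ with $\Theta(\fan)=\id$. Let $B_0$ and $\Omega$ be
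as in Proposition~\ref{prop:cone}.

Choose a complement $\Phi''$ of $\Phi'$ in $E^0$. By \eqref{eq:room}, there is a
surjective map $L:E^-\to\Phi$. Let $g$ be the identity on $E^+\oplus\Phi''$,
multiplication by $R$ on $\Phi'$, and $x\mapsto x+R'Lx$ on $E^-$, where
$R,R'>1$. For suitable generators $\omega_1$ of $U_1=E^+\oplus\Phi''$ and $\eta_1$
of $S_1=E^0\oplus\ker L$, and for bounded $\xi$ and $\zeta$, we have
\begin{align*}
(g\xi)^0&=(R')^r\bigl((\xi\wedge\eta_1)\varphi_0+O(R^r/R')\bigr),\\
(g\zeta)^0&=R^{c-r}\bigl((\omega_1\wedge\zeta)\varphi'_0+O(1/R)\bigr).
\end{align*}
Since $U_1\cap S_1=\Phi''$ has dimension $r$, some $h\in\GL_n(\R)$ takes $(U,S)$
to $(U_1,S_1)$. The form $(\det h)^{-1}(h\xi\wedge\eta_1)(\omega_1\wedge h\zeta)$
is a nonzero multiple of $B_0$. We can make the multiple positive, because
composing $L$ with a reflection of $\Phi$ changes the sign of $\eta_1$.

Take $R$ large, then $R'$ large, and put $g'=gh$. For every limit point $B$ in
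Lemma~\ref{lem:limit}, the form $(\det g')^{-1}B(g'\xi,g'\zeta)$ then lies in
$\Omega$. These limit points form a compact set, so this remains true when $g'$ is
replaced by a nearby rational matrix. Hence $B_{g'^{-1}A^mg'}\in\Omega$ for all
large $m$. Fix such an $m$ and clear the denominators of $g'^{-1}A^mg'$. By
Proposition~\ref{prop:cone} and Lemma~\ref{lem:reduce}(ii), the map $f_A^m$ is
$k$-stable on $X(g'\fan)$.
\end{proof}

\subsection{The obstruction}

The use of the Skolem--Mahler--Lech theorem below follows Hasselblatt and
Propp~\cite{HP}, Bedford and Kim~\cite{BK}, and Lin and Wulcan~\cite{LW}. That
theorem says that the zero set of a complex linear recurrence sequence is the
union of a finite set and finitely many arithmetic progressions. The lower bound
for the degree is also known~\cite{FW,L2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $H$ be an ample class on $X(\fan)$, and put
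$\deg_k(M)=f_M^*(H^k)\cdot H^l$. By \eqref{eq:pullback}, there is a finite set of
linear forms $\mathcal L$ such that, for each $M$, one of them satisfies
$\deg_k(M)=\mathcal L(\Lambda^kM)$. All the weights $H^k\cdot x_\tau$ and
$H^l\cdot x_\sigma$ are positive. Any pair with $Me_\sigma\wedge e_\tau\ne0$
occurs in \eqref{eq:pullback} for a suitable $v$. Since the $e_\sigma$ and the
$e_\tau$ span the exterior powers, we get $\deg_k(M)\ge\kappa\|\Lambda^kM\|$ for a
constant $\kappa>0$.

Suppose that $f_A^q$ is $k$-stable. Then $\deg_k(A^m)$, for $m$ a multiple of $q$,
satisfies a linear recurrence. So does each $\mathcal L(\Lambda^kA^m)$. By the
Skolem--Mahler--Lech theorem, after replacing $q$ by a multiple there is a single
$\mathcal L$ with
\begin{equation}\label{eq:SML}
\deg_k(A^m)=\mathcal L(\Lambda^kA^m)\qquad\text{for all large multiples $m$ of $q$.}
\end{equation}
Along these $m$, the ratio $\mathcal L(\Lambda^kA^m)/d_m$ is bounded below by a
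positive constant. On the other hand, \eqref{eq:asymp} gives
\[
\mathcal L(\Lambda^kA^m)/d_m=\sum_I C_I\,\bigl(\mu_I/|\mu_I|\bigr)^m+o(1),
\qquad \mu_I=\prod_{i\in I}\mu_i .
\]
Here each $I$ consists of all indices preceding the critical ones, together with
$j$ critical indices. The product of the preceding eigenvalues is real. So, by
hypothesis, no $\mu_I/|\mu_I|$ is a root of unity. The averages of the right side
over the multiples of $q$ therefore tend to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that $j$ is odd and that no critical eigenvalue has a real power. We must
check the hypothesis of Theorem~\ref{thm:main}(2). The critical eigenvalues come
in conjugate pairs. In the first two cases, either $j=1$ or there are exactly
$j+1$ critical indices. A product of $j$ critical eigenvalues is then a real
multiple of a critical eigenvalue, so it has no real power. In the third case,
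the argument of such a product is an integer combination of the given arguments
whose coefficients have odd sum. So it is not in $\pi\Q$.
\end{proof}

\subsection{The remaining cases}\label{subsec:limits}

Some bound on the number of eigenvalues of modulus $|\mu_k|$ is necessary in
Theorem~\ref{thm:main}(1). For instance, the next proposition applies to the
matrix $R\oplus R$ of the introduction with $k=2$, although $j=2$ is even.

\begin{prop}
Suppose that $A$ is diagonalizable, that all its eigenvalues have modulus $\rho$,
and that no power of $A$ is scalar. Then, for $1\le k\le n-1$, no iterate of $f_A$
is $k$-stable on a toric variety.
\end{prop}

\begin{proof}
Let $P$ be the polytope of $H$, and $\psi$ its convex support function. The
number $\deg_i(M)/n!$ is the mixed volume of $i$ copies of ${}^tMP$ and $n-i$
copies of $P$ \cite[Proposition 4.1]{FW}. So it extends continuously to real
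matrices. If an iterate is $k$-stable, then by \eqref{eq:SML} the function
$\deg_k$ is a polynomial on the closure of the powers of $(A/\rho)^q$. This is an
infinite compact group, so it contains a one-parameter subgroup $e^{sY}$ with
$Y\ne0$. The function $s\mapsto\deg_k(e^{sY})$ is smooth.

On this subgroup $\deg_0=\deg_n=H^n$. The Alexandrov--Fenchel inequalities say
that $\log\deg_i$ is concave in $i$. They give
\[
\deg_k/H^n\ \ge\ (\deg_1/H^n)^{(n-k)/(n-1)}\ \ge\ 1 .
\]
Now $\deg_1(M)$ is a fixed positive combination of the numbers $\psi(Mv)$, where
$v$ runs over the ray generators. Some $v$ has $Yv\notin\R v$, so $Yv$ is not
constant on the facet of $P$ normal to $v$. Hence
$\deg_1(e^{sY})+\deg_1(e^{-sY})-2H^n\ge\kappa|s|$ for small $s$, with $\kappa>0$.
The same kind of estimate follows for $\deg_k$, which contradicts smoothness.
\end{proof}

Also, the hypothesis of part (2) cannot be weakened to the failure of the parity
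condition.

\begin{ex}
Let $M(\theta)\in\mathrm{SO}(3)$ be the product of the rotations by $\theta$ and
$2\theta$ about two perpendicular axes. Expand each rotation in its three
spectral projections. The product of the two axial projections is zero, and the
other eight products form four conjugate pairs of rank one. So
$M(\theta)=P\,g(\theta)\,Q$, where $Q:\R^3\to\C^4$ and $P:\C^4\to\R^3$ are real
linear, and $g(\theta)$ rotates the four coordinates by
$\theta,\theta,2\theta,3\theta$.

Let $\theta$ be the argument of $3+4\sqrt{-1}$, and put
$A=125\,g(\theta)\oplus I_3$. Then $n=11$, the degree $k=3$ is admissible, $j=3$,
and no critical eigenvalue has a real power. But $\det M(m\theta)=1$ for all $m$,
so the conclusion of Lemma~\ref{lem:limit} holds with $\Phi=\mathrm{im}\,Q$ and
$\Phi'=\ker P$. The proof of Theorem~\ref{thm:main}(1) shows that an iterate of
$f_A$ is $3$-stable on a smooth toric variety.
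\end{ex}

\begin{rem}
Three questions are left open. We do not have a classification for degrees that
are not admissible. We do not have one when $j$ is odd and a product of $j$
critical eigenvalues has a real power, while no single one does. Finally, for
$k=n/2$ we obtain only a possibly singular model for an iterate.
Proposition~\ref{prop:nested} cannot be extended to odd $k=n/2$: when $U=S$ the
tensor \eqref{eq:Theta} is symmetric, whereas $\id$ is antisymmetric for odd $k$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
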